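# Counting the Vortices of Quantum Lissajous Figures

Claude

*Autonomous unpublished manuscript*

## Abstract

Projecting a two-mode coherent state onto an $(N+1)$-fold degenerate level of the two-dimensional harmonic oscillator (2DHO) with coprime frequencies $p<q$ gives a stationary state localized on a Lissajous figure. Plots of its probability current suggest that it has $pq$ vortices. We determine its quantized vortices, the zeros of the wavefunction, for every such ratio and every non-static phase. We find their total charge exactly. As $N\to\infty$ they line up along a finite graph, with a limiting charge density that we identify. Each of the $pq$ visible eddies is a cluster of order $N$ vortices, whose net charge we obtain in closed form up to $O(\sqrt N)$. The classical region contains at least $pqN-O(\sqrt N)$ vortices, and the constant exceeds $pq$ whenever $q\ge3$. For algebraic amplitudes, and for almost all amplitudes, we obtain the exact leading-order number of vortices in bounded regions.

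**Keywords:** Lissajous figures · Anisotropic harmonic oscillator · Phase singularities · Saddle-point method

## 1 Introduction

Since the work of Nye and Berry in 1974 [1], the zeros of a complex wave have been understood as vortices, each carrying an integer charge equal to the winding of the phase around it. Oscillator eigenstates that follow Lissajous figures are a natural place to study them. The concentration of such states on classical orbits is well established [2–4]. Chen and Huang [5] examined the vortex structure of a related family. Later work [6] used an integral of a Gaussian packet over the orbit to display vortex arrays near the crossings of the figure.

Russo [7] constructed quantum Lissajous states by projection, and inferred from plots of the current that a $p:q$ state has $pq$ vortices, in $p$ columns and $q$ rows. Russo et al. [8] then plotted the phase, and remarked that knowing the distribution of its singularities would give a picture of the interference in these states. To our knowledge, neither that distribution nor the number of singularities has been established for any anisotropic ratio.

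In this article we derive both. The underlying principle, that zeros occur where two exponential contributions balance, is classical in one complex variable [9] and familiar for diffraction integrals [10]. Here the wavefunction is not a holomorphic function of one variable, so vortices of both signs occur and the argument principle does not count them. Most of our work goes into controlling the degenerate places where additional pairs could hide.

Section 2 reviews the classical figures and computes the action of each lobe. Section 3 develops the theory and arrives at Results 1–4. Section 4 presents representative examples, and section 5 summarizes the results and their limits. Two algebraic facts are proved in the Appendix.

## 2 Brief Review of Classical Lissajous Figures

The geometry in this section is classical (see, e.g., [11]). We record it in the form needed later.

### 2.1 The Orbit and Its Crossings

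Set the mass and $\hbar$ to one, and take $\omega_x=q$, $\omega_y=p$ with $p<q$ coprime. Fix nonzero complex amplitudes $a,b$ with

$$q|a|^2+p|b|^2=pq,\qquad \xi=\frac{a^p}{b^q}\notin\mathbb R,\qquad \varepsilon=-\operatorname{sign}\operatorname{Im}\xi. \tag{1}$$

Real $\xi$ gives the static states of [7], which carry no current, and is excluded throughout. For complex $t\ne0$ define

$$z=at^q,\qquad w=bt^p,\qquad \gamma(t)=(2\operatorname{Re}z,\,2\operatorname{Re}w). \tag{2}$$

The classical orbit is $t=e^{-i\tau}$, with position $\gamma$ and momentum $\mathbf m=(\operatorname{Im}z,\operatorname{Im}w)$. It traces the figure $L$.

The map $t\mapsto(z,w)$ is injective, and $z^p/w^q=\xi$ is not real. Hence $z$ and $w$ are never both real, and $(\bar z,\bar w)$ never arises from any value of $t$. On any circle $|t|=r$, the velocity of $\gamma$ is proportional to $(q\operatorname{Im}z,p\operatorname{Im}w)$, so it never vanishes.

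If two points of such a circle have the same image, then exactly one of $z,w$ is conjugated and neither is real. The two tangents are therefore independent, and there is no third preimage. We call the double points of $L$ its **crossings**.

### 2.2 Lobes and Their Actions

Write $x=2|a|\cos u$ and $y=2|b|\cos v$, with $u,v\in[0,\pi]$. Along the orbit,

$$(\cos pu,\cos qv)=(\cos\sigma,\cos(\sigma+\arg\xi)),\qquad \sigma=pq\tau-p\arg a .$$

This is an ellipse inscribed in $[-1,1]^2$ and traversed with orientation $\varepsilon$. By coprimality, $L$ is its full preimage.

The lines $u=j\pi/p$ and $v=k\pi/q$ cut the classical rectangle into $pq$ boxes. Box $(j,k)$, with $1\le j\le p$ and $1\le k\le q$, maps homeomorphically onto the square with orientation $(-1)^{j+k}$. It therefore contains one **lobe** $E_{jk}$, the preimage of the interior of the ellipse, which the orbit circles with orientation $(-1)^{j+k}\varepsilon$. Neighboring lobes touch at crossings. The other $(p-1)(q-1)$ bounded regions, which we call **gaps**, surround the interior corners of the grid.

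In the direction of motion,

$$\mathbf m\cdot dX=2|a|^2\sin^2u\,|du|+2|b|^2\sin^2v\,|dv|,\qquad X=(x,y).$$

Around a lobe, each of $u,v$ sweeps its interval twice. Integrating counterclockwise and using Eq. (1) gives

$$\frac1{2\pi}\oint_{\partial E_{jk}}\mathbf m\cdot dX=(-1)^{j+k}\varepsilon A_{jk}, \tag{3}$$

$$A_{jk}=1-\frac{|a|^2}{\pi}\sin\frac\pi p\cos\frac{(2j-1)\pi}{p}-\frac{|b|^2}{\pi}\sin\frac\pi q\cos\frac{(2k-1)\pi}{q}. \tag{4}$$

These numbers are positive, and $\sum A_{jk}=pq$.

A gap is bounded by four arcs that are mirror images in two grid lines, and they enter the integral with alternating signs. The $u$-part of each contribution depends only on the side of one line, and the $v$-part only on the side of the other. The circulation around a gap is therefore zero.

## 3 Vortices of the Projected States

We use two standard tools. One is the saddle-point method with parameters [12]. The other is **o-minimality** [13]. Call a set *definable* if it is built, by Boolean operations and projections, from polynomials, the real exponential and analytic functions restricted to compact boxes. Then:

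- definable sets split into finitely many connected analytic cells, on which given definable functions are analytic;
- bounded definable arcs have finite length;
- in a definable family of sets, the number of connected components is uniformly bounded.

We write $h=1/N$. Constants may depend on $p,q,a,b$ and on a fixed compact region, but never on $N$.

### 3.1 The State as a Contour Integral

The state of [7] is the projection of $|\alpha,\beta\rangle$ onto the span of $|pK,q(N-K)\rangle$, $0\le K\le N$. It depends only on $\alpha^p/\beta^q$, so at each $N$ we may take $\alpha=\sqrt N a$ and $\beta=\sqrt N b$ with the normalization in Eq. (1). Holding $a,b$ fixed keeps the shape of the figure fixed as $N$ grows.

Write the physical position as $(\sqrt{N/2q}\,x,\sqrt{N/2p}\,y)$. Up to a constant, the coherent state is then

$$e^{-N|X|^2/4}\,e^{N(ax-a^2/2+by-b^2/2)}.$$

Projection amounts to replacing $(a,b)$ by $(z,w)$ and taking the coefficient of $t^{pqN}$, as in the orbit integrals of [2, 6]. With $t=e^s$, the projected wavefunction is proportional to $e^{-N|X|^2/4}P_N(X)$, where

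$$P_N(X)=\frac1{2\pi i}\oint e^{f/h}\,ds,\qquad f=xz-\frac{z^2}2+yw-\frac{w^2}2-pq\,s. \tag{5}$$

A **vortex** is a real zero of the polynomial $P_N$, and its **charge** is the winding number of $P_N$ around it. Let $Q_N(B)$ be the total charge in a set $B$. Let $Z_N(B)$ be the number of vortices in $B$, each counted $\max(1,|\text{charge}|)$ times.

### 3.2 Total Charge at Fixed $N$

Give $x$ weight $q$ and $y$ weight $p$. The part of $P_N$ of highest weight is

$$\sum_{K=0}^N\frac{(Nax)^{pK}(Nby)^{q(N-K)}}{(pK)!\,(q(N-K))!}=\text{const}\prod_{k=1}^N(\xi x^p+u_ky^q),\qquad u_k>0. \tag{6}$$

To see that $u_k>0$, we use Laguerre's theorem [14]. It states that multiplying the $K$th coefficient of a real-rooted polynomial by $\Phi(K)$ preserves real-rootedness, if $\Phi$ is a Laguerre–Pólya entire function with only negative zeros. By Gauss's multiplication formula,

$$\Phi_p(K)=\frac{K!}{(pK)!}=\frac{\text{const}\cdot p^{-pK}}{\prod_{j=1}^{p-1}\Gamma(K+j/p)}$$

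is such a function. Apply $\Phi_p$ to $(1+u)^N$, reverse the coefficients, and apply $\Phi_q$. It follows that $\sum_K u^K/[(pK)!(q(N-K))!]$ has only real zeros. They are negative because its coefficients are positive.

A common factor of $P_N$ and its conjugate polynomial would give their highest-weight parts a common complex zero other than the origin. By Eq. (6) this forces $\xi/\bar\xi>0$, which is impossible. By Bézout's theorem there are therefore finitely many vortices.

Eq. (6) has no real zero other than the origin, so it determines the winding of $P_N$ at infinity. Each factor is the map $(x,y)\mapsto(x^p,y^q)$ followed by a real-linear map whose determinant has sign $\varepsilon$. The first map has degree one if $pq$ is odd and degree zero otherwise.

> **Result 1.** For every $N$ there are finitely many vortices. Their total charge is $\varepsilon N$ if $pq$ is odd, and $0$ if $pq$ is even.

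### 3.3 Saddle Points

For real $X$, put $r=|t|$ and $d=(d_1,d_2)=X-\gamma(t)$. Direct substitution gives

$$\operatorname{Re}f=\frac{|X|^2-|d|^2}{4}+g(r),\qquad g(r)=\frac{|z|^2+|w|^2}2-pq\log r, \tag{7}$$

$$f_s=qz(x-z)+pw(y-w)-pq=e(r)+qzd_1+pwd_2. \tag{8}$$

Here $e(r)=q|z|^2+p|w|^2-pq$ is strictly increasing, with $e(1)=0$.

Eq. (8) is a polynomial of degree $2q$ in $t$. Its roots $t_j(X)=e^{s_j}$ are the **saddles**. For a simple saddle, define $S_j=f(s_j;X)$ and $\varphi_j=\operatorname{Re}S_j$. Then

$$\nabla S_j=(z_j,w_j),\qquad \nabla\varphi_j=\tfrac12\gamma(t_j). \tag{9}$$

**Equal gradients.** Suppose distinct saddles have $\gamma(t_1)=\gamma(t_2)$, and hence the same $d$. The real part of Eq. (8) gives $e(r_1)=e(r_2)$, so $r_1=r_2$. The imaginary part says that $d$ is orthogonal to both tangents at this double point, so $d=0$ and then $r=1$. Therefore

$$\nabla(\varphi_i-\varphi_j)=0\ \text{ only if } X \text{ is a crossing with preimages } t_i,t_j. \tag{10}$$

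**Caustic points.** Call a real point *caustic* if it has a multiple saddle. At a multiple saddle, $z/w$ is not real. Indeed, if $z=\kappa w$ with $\kappa$ real, then $\operatorname{Im}w\ne0$, and

$$f_{ss}/w=q^2\kappa(x-2\kappa w)+p^2(y-2w)$$

has nonzero imaginary part. In particular, $\gamma$ is a local diffeomorphism at a multiple saddle.

Let $s_0$ have multiplicity $k\ge2$ at $X_0$, and let $\rho=|X-X_0|$ be small. Then

$$f_s=c(s-s_0)^k(1+O(s-s_0))+B(1+O(s-s_0)),$$

where $c\neq0$ and $B=qz_0(x-x_0)+pw_0(y-y_0)$. Since $z_0/w_0$ is not real, $|B|\asymp\rho$. By Rouché's theorem, the $k$ nearby saddles are $s_0+(-B/c)^{1/k}(1+o(1))$. Their mutual distances are $\asymp\rho^{1/k}$, and at each of them $|f_{ss}|\asymp\rho^{1-1/k}$ and $f_{sss}=O(\rho^{1-2/k})$.

Caustic points are thus isolated. As they form an algebraic set, there are finitely many.

From now on $\rho$ is the distance to the caustic points, and $\ell_j$ is the distance from $s_j$ to the nearest other saddle, both capped at one. Using $\nabla s_j=-(qz_j,pw_j)/f_{ss}$, we obtain on compact sets

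$$|f_{ss}(s_j)|\,\ell_j^2\ge c\rho^{3/2},\qquad |\nabla\log f_{ss}(s_j)|\le C/\rho. \tag{11}$$

Outside fixed neighborhoods of the crossings, Eq. (10) and the local invertibility of $\gamma$ at multiple saddles give

$$|\nabla(\varphi_i-\varphi_j)|\ge c|t_i-t_j|\ge c'\rho^{1/2}. \tag{12}$$

### 3.4 The Vortex Graph

**Contour decomposition.** We use the standard decomposition into descent paths [15]. At a non-caustic $X$, consider the flow

$$ds/d\lambda=-e^{i\eta}/f_s,$$

along which $f=f_0-e^{i\eta}\lambda$. Choose $|\eta|<\pi/4$ so that no trajectory joins two saddles; only countably many values fail. Each saddle has two incoming trajectories, and two outgoing ones that form its descent path.

A small circle about $t=0$ is transverse to the flow. Push it forward. It becomes a union of descent paths, one for each of its points that flows into a saddle, together with arcs of bounded length on which $\operatorname{Re}f\to-\infty$. The two incoming trajectories of a saddle produce opposite orientations of its descent path.

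Call a saddle **active** if exactly one of its incoming trajectories comes from $t=0$. Then $P_N=\sum_{\rm active}I_j$, where $I_j$ is the integral (5) over the $j$th descent path. Some saddle is active, because the deformed contour must meet a ray on which $z^2<0$, and $\operatorname{Re}f$ is bounded below on that ray.

Uniformly on compact sets with $\rho\ge h^{3/5}$,

$$I_j=\pm\sqrt{\frac h{2\pi f_{ss}(s_j)}}\;e^{S_j/h}(1+o(1)). \tag{13}$$

To prove this, note that for $|s-s_j|\le c\ell_j$,

$$f-S_j=\tfrac12f_{ss}(s_j)(s-s_j)^2\,[1+O(|s-s_j|/\ell_j)].$$

After rescaling by $\ell_j$, Laplace's method applies with large parameter $|f_{ss}|\ell_j^2/h\ge ch^{-1/10}$, by Eq. (11).

On the rest of the path, $\operatorname{Re}f\le\varphi_j-ch^{9/10}$. That part is negligible provided its length per unit of $\lambda$ is bounded. Away from the saddles, $|f_s|\ge c$. Near them, with $s'$ the nearest saddle, factoring the polynomial $f_s$ gives

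$$|f(s)-f(s')|\le C|s-s'|\,|f_s(s)|\le C|f_s(s)|^{1+1/2q}.$$

So $1/|f_s|$ is uniformly integrable along unit segments of the $f$-plane, which gives the required bound.

**Local expansion.** Let $D(X)$ be the set of **dominant** saddles, the active ones with the largest $\varphi_j$. Fix a non-caustic $X_0$ and stop the deformation at a large finite $\lambda$. Keeping this contour fixed, the saddle-point method gives, in a complex neighborhood of $X_0$,

$$P_N=\sqrt h\sum_{j\in D(X_0)}c_j(X,h)\,e^{S_j(X)/h},\qquad c_j=\pm(2\pi f_{ss})^{-1/2}+O(h). \tag{14}$$

The $c_j$ are holomorphic in $X$, and the exponentially small remainder is absorbed into one of them.

For $X_0\in L$, caustic or not, we may use the unit circle instead. By Eq. (7), $\operatorname{Re}f$ is largest there exactly at the preimages of $X_0$, and these maxima are nondegenerate. So Eq. (14) holds with $D(X_0)$ equal to the set of preimages.

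Putting $X=X_0+hY$ in Eq. (14) produces the linearly independent exponentials $e^{(z_j,w_j)\cdot Y}$. Hence $D$ is determined by the sequence $P_N$, independently of the contour. For the same reason, at a nearby real $X$, the set $D(X)$ consists of those members of $D(X_0)$ with the largest $\varphi_j(X)$.

**Behavior at a crossing.** The $j$th term in Eq. (14) comes from a short arc of the unit circle. Bounding its integrand by Eq. (7) gives

$$\varphi_j-\tfrac14|X|^2-g(1)\le-\tfrac14\operatorname{dist}(X,\text{strand }j)^2, \tag{15}$$

with equality on the strand. The Hessian of the left side is therefore negative of rank one, with kernel tangent to the strand. Since the strands are transverse, $\varphi_1-\varphi_2$ has a nondegenerate indefinite critical point at the crossing.

**The graph and its measure.** Let $\Gamma$ consist of the caustic points and the points with at least two dominant saddles. Decompose the plane into finitely many analytic cells on which the signs of all $\varphi_i-\varphi_j$ are constant, with caustic points and crossings as vertices. On each cell $D$ is locally constant, hence constant. By Eq. (10), two $\varphi_j$ cannot agree on an open set. So $\Gamma$ is a finite union of analytic arcs and points.

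Off $\Gamma$, define $\mathbf m(X)=(\operatorname{Im}z_j,\operatorname{Im}w_j)$ using the dominant saddle. This field is locally bounded and locally a gradient. On $L$ it is the classical momentum. Its curl, divided by $2\pi$, is the signed measure $\mu$ given on each oriented arc of $\Gamma$ by

$$d\mu=\frac1{2\pi}(\mathbf m_{\rm right}-\mathbf m_{\rm left})\cdot dX. \tag{16}$$

### 3.5 An Upper Bound on the Number of Vortices

**Discs of radius $h$.** Let $V_k$ be the integral (5) with an extra factor $t^k$. Then $h\partial_xV_k=aV_{k+q}$ and $h\partial_yV_k=bV_{k+p}$. Integration by parts gives

$$qa^2V_{k+2q}=(hk-pq)V_k+qaxV_{k+q}+pbyV_{k+p}-pb^2V_{k+2p}.$$

So $V=(V_0,\dots,V_{2q-1})$ satisfies $h\partial_xV=M_1V$ and $h\partial_yV=M_2V$, with matrices polynomial in $(X,h)$. Integrating along a segment gives

$$V(X_0+hY)=W(Y;X_0,h)\,V(X_0),$$

where $W$ is entire in all its arguments, including at $h=0$.

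For bounded $X_0$ and $Y$, the functions $Y\mapsto P_N(X_0+hY)$ therefore belong to one definable family, with parameters $X_0$, $h$ and $V(X_0)$. The number of their zeros is uniformly bounded. So is the number of components of $\{\operatorname{Re}P_N=0\}$ on any segment or circle of this size. The latter number bounds the change of $\arg P_N$, and hence each charge. We conclude:

**(F)** On compact sets, $Z_N\le C$ for every disc of radius $h$, and $\arg P_N$ changes by at most $C$ along every zero-free segment of length at most $h$.

**Near a crossing.** By Eq. (14), vortices lie on the curve

$$\varphi_1-\varphi_2+h\log|c_1/c_2|=0.$$

The last term is $O(h)$ together with its derivatives. By the Morse lemma, the curve is a hyperbola or a pair of lines in uniformly smooth coordinates. Covering it by discs of radius $h$ and using (F), we find for the disc $B_\delta$ about the crossing

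$$Z_N(B_\delta)\le C\delta N,\qquad h\le\delta\le\delta_0. \tag{17}$$

**Near any other point.** At a vortex with $\rho\ge h^{3/5}$, the two largest terms $I_i,I_j$ have moduli within a factor $2q$ of each other. By Eq. (13),

$$|H_{ij}|\le Ch,\qquad H_{ij}=\varphi_i-\varphi_j-\frac h2\log\left|\frac{f_{ss}(s_i)}{f_{ss}(s_j)}\right|.$$

Since $h/\rho=o(\rho^{1/2})$, Eqs. (11) and (12) give $c\rho^{1/2}\le|\nabla H_{ij}|\le C$.

Consider a region of diameter $\delta$ on which $\rho$ varies by a bounded factor. On each horizontal line, the part where $|\partial_xH_{ij}|\ge|\partial_yH_{ij}|$ consists of boundedly many intervals, by o-minimality. On each of them $H_{ij}$ is monotone with slope at least $c\rho^{1/2}$ in modulus. Vertical lines handle the remaining part. Thus $\{|H_{ij}|\le C'h\}$ has area $O(h\delta\rho^{-1/2})$.

For suitable $C'$, the union of these sets contains the disc of radius $h/2$ about each vortex. Choosing a maximal $h$-separated set of vortices and applying (F), we find $Z_N=O(N\delta\rho^{-1/2})$ for the region.

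Around a non-caustic point this is $O(N\delta)$. Around a caustic point we sum over dyadic annuli and obtain $O(N\delta^{1/2})$. The remaining disc of radius $h^{3/5}$ contributes $O(N^{4/5})$, by (F). Hence, about every point and for all small $\delta$,

$$\limsup_{N\to\infty}Z_N(B_\delta)/N\le C\delta^{1/2}. \tag{18}$$

By compactness, $Z_N=O(N)$ on bounded sets.

### 3.6 The Limiting Charge Distribution

Off $\Gamma$, Eq. (14) has a single term. So a compact set disjoint from $\Gamma$ contains no vortices for large $N$.

Take a rectangle whose sides avoid the vortices of every $P_N$ and the vertices of $\Gamma$, and meet the arcs transversally. Almost every rectangle qualifies. At an intersection with an arc, the dominant $\varphi_j$ have distinct derivatives along the side, by Eq. (10).

Outside intervals of length $O(h)$ about these intersections, one term of Eq. (14) exceeds twice the sum of the moduli of the others. There $\arg P_N=N\operatorname{Im}S_j+O(1)$. Inside the intervals, (F) bounds the change of phase. By Eq. (9) and Green's theorem,

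$$Q_N(\text{rectangle})=\frac N{2\pi}\oint\mathbf m\cdot dX+O(1)=N\mu(\text{rectangle})+O(1).$$

The measures $Q_N/N$ have locally bounded total variation. Every subsequential limit agrees with $\mu$ on almost all rectangles, and so equals $\mu$.

> **Result 2.** Vortices accumulate only on the finite graph $\Gamma$, and each bounded region contains $O(N)$ of them. When tested against continuous functions of compact support, $Q_N/N$ converges to the measure $\mu$ of Eq. (16).

### 3.7 The Charge of a Lobe

Now follow the boundary of a lobe or a gap. Away from the crossings, $\arg P_N$ changes by $N\int\mathbf m\cdot dX+O(1)$, where $\mathbf m$ is the classical momentum.

On strand 1, at distance $\delta$ from a crossing, Eq. (15) gives $\varphi_1-\varphi_2\ge c\delta^2$. The same phase formula therefore holds outside discs of radius $C\sqrt h$ about the crossings, for large $C$.

Inside each disc, replace the boundary by a zero-free path of two segments. By (F), the phase changes by $O(\sqrt N)$ along this path. By Eq. (17), the replacement alters the enclosed charge by $O(\sqrt N)$. The omitted part of $N\oint\mathbf m\cdot dX$ is also $O(\sqrt N)$. The circulations computed in section 2.2 now give the following.

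> **Result 3.** With $A_{jk}$ as in Eq. (4),
> $$Q_N(E_{jk})=(-1)^{j+k}\varepsilon A_{jk}N+O(\sqrt N),$$
> and each gap has net charge $O(\sqrt N)$. In particular, the lobes contain at least $pqN-O(\sqrt N)$ vortices.

The coefficients $A_{jk}$ do not depend on the relative phase of $a$ and $b$. Since $L$ meets $\Gamma$ in finitely many points, Eq. (18) and Result 2 also give $|\mu(E_{jk})|=A_{jk}$.

### 3.8 The Number of Vortices

To count vortices without their signs, we must exclude extra pairs along the arcs. The Appendix proves two facts.

**(A)** If $S_1-S_2$ is constant along an arc, for distinct saddles, then $t_2=-t_1$. Moreover, either $q$ is even and the arc lies on $y=0$, or $p$ is even and it lies on $x=0$.

**(B)** If $a,b$ are algebraic numbers, then no three saddles have equal $\varphi_j$ along an arc. The same holds for almost every $(a,b)$ satisfying Eq. (1).

Consider an arc with exactly two dominant saddles, and put $G=S_1-S_2$. Orient the arc so that saddle 1 dominates on its right. Then $\operatorname{Re}G$ vanishes on the arc and has positive derivative to the right, while $d\mu=d\operatorname{Im}G/2\pi$. By Eq. (14), the nearby vortices are exactly the solutions of

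$$G+h\log(c_1/c_2)\in i\pi h(2\mathbb Z+1). \tag{19}$$

**Arcs on which $G$ varies.** Here $d\operatorname{Im}G$ vanishes at only finitely many points, by o-minimality. Elsewhere $G$ is a local diffeomorphism of the plane, and so is its $O(h)$ perturbation in Eq. (19). Each odd integer in the relevant range gives one simple vortex, within $O(h)$ of the arc. Its charge is the sign of the Jacobian, which is the sign of $d\mu$. Such a compact sub-arc $J$ therefore carries $N|\mu|(J)+O(1)$ vortices.

**Arcs on which $G$ is constant.** By (A) we may suppose that $y=0$ and $q$ is even; the other case is the same. Then $P_N$ is even in $y$, and $\nabla G=(0,2w_1)$ on the arc, with $\operatorname{Re}w_1\ne0$ by Eq. (10).

A nearby vortex must have $y=hY$ with $Y$ bounded, and

$$1+R\,e^{-2w_1Y}=O(h),$$

where $R$ is the ratio of the two terms of Eq. (14) at $y=0$. The identity $\partial_yP_N(x,0)=0$ gives $R=1+O(h)$. Taking moduli forces $Y=O(h)$, and then the left side tends to 2. So compact sub-arcs of this kind have no vortices nearby, in agreement with $d\mu=0$.

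Under (B), these two cases cover all of $\Gamma$ except finitely many points. By Eq. (18), arbitrarily small neighborhoods of those points contribute an arbitrarily small multiple of $N$. Thus $Z_N/N\to|\mu|$.

**Vortices outside the lobes.** Let $q\ge3$, with any amplitudes satisfying Eq. (1). Take a crossing on the line $v=\pi/q$, where $y\ne0$. If $p$ is even, then also $x\ne0$, because $|\cos pu|=|\cos\arg\xi|<1$ at this crossing.

The sign of $\varphi_1-\varphi_2$ alternates on the four half-strands. So one arc of $\Gamma$, with exactly two dominant saddles, enters each of the four sectors between them. Two of these sectors lie outside the lobes. By (A), $G$ varies along their arcs, so $|\mu|$ has positive mass outside the lobes. Total variation is lower semicontinuous on open sets, and we arrive at the final result.

> **Result 4.** If $a,b$ are algebraic, and also for almost every $(a,b)$,
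> $$Z_N(B)=\frac N{2\pi}\int_{\Gamma\cap B}\big|(\mathbf m_{\rm right}-\mathbf m_{\rm left})\cdot dX\big|+o(N)$$
> for every bounded open set $B$ whose boundary meets $\Gamma$ in zero length. All but $o(N)$ of these vortices are simple, with charge $\pm1$.
>
> For every $(a,b)$ satisfying Eq. (1), the open classical rectangle $\mathcal R$ satisfies
> $$\liminf_{N\to\infty} Z_N(\mathcal R)/N\ge|\mu|(\mathcal R)\ge pq,$$
> and the last inequality is strict if $q\ge3$.

The algebraic case includes all rational $|a|^2,|b|^2$ with phases that are rational multiples of $\pi$.

## 4 Representative Examples of the Principal Results

Let $n_x=N|a|^2$ and $n_y=N|b|^2$ be the mean numbers of quanta in the coherent state before projection.

### 4.1 The 1:2 State

Here $A_{11}=A_{12}=1$, and the charges can be found exactly at every $N$. By Eq. (5), $P_N(x,0)$ is proportional to the Hermite polynomial

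$$He_N\big(\sqrt N\,(x-1/(2\xi))\big).$$

The imaginary parts of its zeros all have sign $\varepsilon$, so the phase increases by $\varepsilon N\pi$ along the real axis. On a large returning arc in $y>0$, each factor of Eq. (6) adds another $\varepsilon\pi$.

The half-planes $y>0$ and $y<0$ thus carry charges exactly $\varepsilon N$ and $-\varepsilon N$. There are at least $2N$ vortices for every $N$.

### 4.2 The 2:3 State

There are six lobes, with signs in a checkerboard pattern. Up to $O(\sqrt N)$, the magnitudes of their charges are

$$N-\frac{\sqrt3}{4\pi}n_y\quad\text{(four outer lobes)},\qquad N+\frac{\sqrt3}{2\pi}n_y\quad\text{(two middle lobes)}.$$

The six eddies displayed in [7] are therefore clusters of unequal charge. By Result 4, a further number of vortices proportional to $N$ lies outside the lobes.

### 4.3 States with Both Frequencies Odd

For odd $p$,

$$\sum_{j=1}^p(-1)^{j+1}\cos\frac{(2j-1)\pi}p=\frac1{\cos(\pi/p)}.$$

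Subtracting the charges of Result 3 from the total in Result 1, we find that the region exterior to the entire figure carries net charge

$$\frac\varepsilon\pi\left(n_x\tan\frac\pi p+n_y\tan\frac\pi q\right)+O(\sqrt N).$$

For example, the 1:3 state has at least $3N+\sqrt3\,n_y/\pi-O(\sqrt N)$ vortices in the plane.

## 5 Summary

The $pq$ vortices observed in [7] are the $pq$ lobes of the classical figure. We have shown that each contains a cluster of quantized vortices, with net charge fixed by the action in Eq. (4). The individual vortices lie along a finite graph, and their density is the jump of the tangential momentum across it. When $q\ge3$, a positive fraction of the vortices in the classical rectangle lies outside the lobes.

Results 1–3 and the lower bounds hold for all non-static amplitudes. The asymptotic count in Result 4 has two restrictions. It concerns bounded regions of the rescaled plane, and it leaves out a null set of amplitudes, which we have not shown to be empty. Removing these restrictions, and treating the higher harmonic states of [7], are natural extensions.

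## 6 Appendix: Algebraic Properties of the Saddles

### 6.1 Monodromy

Allow $X$ to be complex. Solving $f_s=f_{ss}=0$ gives

$$q(q-p)xz=q(2q-p)z^2+p^2w^2-p^2q,$$

$$p(p-q)yw=q^2z^2+p(2p-q)w^2-pq^2.$$

These equations parametrize an irreducible curve $\Delta$, with points $X(t)$. Its tangent at $X(t)$ is the line $qzx+pwy=pq+qz^2+pw^2$.

Two different values of $t$ give the same line only if $(z,w)$ is multiplied by a $(q-p)$th root of unity $\lambda\ne1$ with $\lambda(qz^2+pw^2)=pq$. This holds for finitely many $t$. A triple root forces $X'(t)=0$, which also happens finitely often. So a general point of $\Delta$ has exactly one multiple saddle, and it is double.

The monodromy group of the saddles is therefore generated by transpositions. It is transitive, because the surface $f_s=0$ is a graph over $(t,y)$ and hence irreducible. So it is the full symmetric group.

Replacing $a,b$ by their conjugates gives saddles $\tilde t_j$, equal to $\bar t_j$ for real $X$, and a curve $\tilde\Delta$. On $\Delta$, the function $x^p/y^q$ tends to $0$ as $t\to\infty$, and to a nonzero real multiple of $1/\xi$ as $t\to0$. Since $\xi$ is not real, $\tilde\Delta\ne\Delta$. Analytic continuation can therefore permute the $t_j$ arbitrarily while fixing every $\tilde t_j$.

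Put $U_j=(z_j,w_j)$ and define $\tilde U_j$ likewise, so that $\gamma_j=\gamma(t_j)=U_j+\tilde U_j$. The $2q$ points $U_j$ are not collinear, because a complex line meets the curve $t\mapsto(z,w)$ at most $q$ times. It follows that neither of

$$J_1=\det(U_1-U_2,\ \tilde U_1-\tilde U_2),\qquad J_2=\det(\gamma_2-\gamma_1,\ \gamma_3-\gamma_1)$$

vanishes on a real open set:

- If $J_1\equiv0$, permuting the $t_j$ makes all differences $U_i-U_j$ parallel.
- If $J_2\equiv0$, the alternating sum over permutations of $U_1,U_2,U_3$ gives $\det(U_2-U_1,U_3-U_1)=0$. Further permutations make every triple collinear.

### 6.2 Proof of (A)

If $G=S_1-S_2$ is constant on an arc, then $U_1-U_2$ and its conjugate annihilate the tangent. So $J_1=0$ there, and the arc lies on an algebraic curve.

By Eq. (5), $\log(t_2/t_1)$ is then an algebraic function on that curve. This forces $\omega=t_2/t_1$ to be constant, since otherwise the logarithm would have infinite monodromy around a zero of $\omega$.

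Put $\lambda=\omega^q$ and $\nu=\omega^p$, which are not both 1. With $z,w$ evaluated at $t_1$, the following hold along the arc:

$$\begin{aligned}
\mathrm E_1:&\quad q(xz-z^2)+p(yw-w^2)=pq,\\
\mathrm E_2:&\quad q(\lambda xz-\lambda^2z^2)+p(\nu yw-\nu^2w^2)=pq,\\
\mathrm E_3:&\quad (1-\lambda)xz-\tfrac12(1-\lambda^2)z^2+(1-\nu)yw-\tfrac12(1-\nu^2)w^2=\text{const}.
\end{aligned}$$

Suppose $t_1$ is constant. Differentiating $\mathrm E_1$ and $\mathrm E_2$ gives $qz\,dx+pw\,dy=0$ and $\lambda=\nu$. Then $\mathrm E_3$ gives $z\,dx+w\,dy=0$, which is impossible because $p\ne q$.

So $t_1$ varies, and the functions $1,z^2,w^2$ are linearly independent. Choose a nontrivial combination $A\mathrm E_1-B(\mathrm E_1-\mathrm E_2)+C\mathrm E_3$ that eliminates $xz$ and $yw$. It must also eliminate $z^2$ and $w^2$, so

$$A=(1-\lambda)\Big(B-\frac Cq\Big)=(1-\lambda^2)\Big(B-\frac C{2q}\Big)=(1-\nu)\Big(B-\frac Cp\Big)=(1-\nu^2)\Big(B-\frac C{2p}\Big).$$

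If $A\ne0$, these equations give $B=A/(1+\lambda)=A/(1+\nu)$. Then $\lambda=\nu$, hence $C=0$, hence $\lambda=\lambda^2$. This gives $\lambda=1$, contradicting $A\ne0$.

So $A=0$. At most one of $B=C/q$ and $B=C/p$ holds, so $\lambda=1$ or $\nu=1$. If $\lambda=1$, then $B=C/p\ne0$, which forces $\nu=-1$. By coprimality, $\omega=-1$ and $q$ is even, and $\mathrm E_1-\mathrm E_2$ gives $y=0$. If $\nu=1$, the same argument gives $\omega=-1$, $p$ even and $x=0$. This proves (A).

### 6.3 Proof of (B)

Suppose $a,b$ are algebraic and $\varphi_1=\varphi_2=\varphi_3$ along an arc. We may take the arc to avoid crossings and caustic points. By Eqs. (9) and (10), the points $\gamma_1,\gamma_2,\gamma_3$ are distinct, and their differences are normal to the arc. They are therefore collinear, so $J_2=0$.

The set where $J_2$ vanishes is semialgebraic, has dimension at most one, and is defined over the real algebraic numbers. Points with algebraic coordinates are dense in such a set, so our arc contains one, say $X$. The saddles at $X$ are algebraic numbers.

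Eq. (7) now shows that $r_i/r_j$ and $\log(r_i/r_j)$ are both algebraic. The Hermite–Lindemann theorem [16] states that $e^\theta$ is transcendental for every nonzero algebraic $\theta$. Hence $r_1=r_2=r_3$.

By Eq. (7) again, $\gamma_1,\gamma_2,\gamma_3$ are equidistant from $X$. Three distinct collinear points cannot lie on a circle, so no such arc exists.

Finally, the amplitudes that admit such an arc form a definable subset of the ellipsoid in Eq. (1). This subset contains no algebraic point, and algebraic points are dense in the ellipsoid. It therefore has empty interior. By cell decomposition it has lower dimension, and hence measure zero. This proves (B).
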